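\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Crit}{\mathcal{C}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tor}{Tor}

\title{On the support of Betti tables via cycles and boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
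The Betti tables of a multiparameter persistent homology module record the grades of its generators, relations and higher syzygies. A theorem of Guidolin and Landi states that, in homology degree $q$, each such grade is a least upper bound either of entrance grades of $q$-cells or of entrance grades of $(q+1)$-cells.

In this paper, we give a short proof of this theorem. It consists in factoring a monomial out of an element of a kernel, and in resolving cycles and boundaries separately. The proof does not need cells to have a unique entrance grade. When they do, we also sharpen the bound for the next-to-last Betti table, and we extend the bound by homological critical grades from two parameters to any number of parameters.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The homology of a cell complex filtered by $n$ parameters is an $n$-graded module over a polynomial ring in $n$ variables, known as a \emph{persistent homology module}. For $n=1$ it is described by a barcode, and in degree $q$ the bars start where $q$-cells enter the filtration and end where $(q+1)$-cells do. For $n>1$ there is no such description \cite{CZ09}. The \emph{Betti tables} of the module, however, generalize the endpoints of the bars, and one can still ask how their support is related to the cells.

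Guidolin and Landi \cite{GL} answered this question. Let $\xi_i^q$ be the $i$th Betti table of the $q$th persistent homology module of a filtered cell complex $X$. Let $\G(X_q)$ be the set of entrance grades of the $q$-cells, and let a bar denote closure under least upper bounds. Their main theorem \cite[Theorem~5.10]{GL} concerns \emph{one-critical} filtrations, in which each cell has a single entrance grade, and states that
\begin{equation}\label{eq:main}
\bigcup_{i=0}^n\supp\xi_i^q\subseteq\overline{\G(X_q)}\cup\overline{\G(X_{q+1})},\qquad
\supp\xi_0^q\subseteq\overline{\G(X_q)},\qquad
\supp\xi_n^q\subseteq\overline{\G(X_{q+1})}.
\end{equation}

The difficulty is to exclude the least upper bounds that mix $q$-cells with $(q+1)$-cells. An argument by free resolutions is given in \cite[Section~3]{GL}, but it starts from a presentation of the homology module, and it bounds the higher Betti tables only by the larger set $\overline{\G(X_q)\cup\G(X_{q+1})}$. To reach \eqref{eq:main}, Guidolin and Landi build the Koszul complex of the homology module as an iterated mapping cone. To a grade outside the two closures they attach two coordinate directions, and they argue separately according to whether these coincide. If they do not, an explicit computation with subquotients shows that certain Koszul complexes in two variables are acyclic, and the other variables are then added one at a time. This is the only earlier proof of \eqref{eq:main} that we know.

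In Section~\ref{subsec:all}, we show that free resolutions do suffice, provided that one resolves the cycles $Z_q$ and the boundaries $B_q$ rather than their quotient. The resolution of $Z_q$ involves only grades of $q$-cells, and that of $B_q$ only grades of $(q+1)$-cells, so mixed least upper bounds never arise. The whole proof consists of two lemmas of a few lines each and one exact sequence (Theorem~\ref{thm:main}). It needs no mapping cones, choice of directions or case distinction. We quote only the basic properties of $\Tor$ and, for the statement on $\xi_n^q$, Hilbert's Syzygy Theorem.

Our contribution is this arrangement of the argument, as its ingredients are familiar. Lemma~\ref{lem:kernel} rests on the standard observation that a chain is already present at the least upper bound of the grades of its cells; compare \cite[Section~2]{FK19} and \cite[Lemma~5.5]{BL21}. Its consequence for the generators of $Z_q$ is obtained by other means, in the one-critical case, in \cite[Proposition~3.4]{GL}. Lemma~\ref{lem:res} is a form of the known fact that multigraded syzygies lie in the lcm-lattice: see \cite{GPW99} for monomial ideals and \cite[Remark~2.2]{CT15} for modules, as well as \cite{BH95,Vip20,CGRST}. That fact is quoted in \cite[Proposition~3.1]{GL}. We prove both lemmas in full, and we use no result of \cite{GL}.

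The same argument gives more than \eqref{eq:main}. It does not use one-criticality, so it improves the bounds for multi-critical filtrations in \cite[Proposition~7.1]{GL}. In Section~\ref{subsec:refine}, we use it to recover the vanishing criterion for $\xi_1^q$ of \cite[Theorem~5.14]{GL}, and to show that $\supp\xi_{n-1}^q\subseteq\overline{\G(X_{q+1})}$ for one-critical filtrations with $n\ge2$. In Section~\ref{sec:critical}, we combine our bounds with a known reduction of chain complexes to replace entrance grades by homological critical grades. This is done in \cite[Section~6]{GL} for $n=2$, and the case $n>2$ is left open there.

\section{Preliminaries}
\label{sec:prelim}

We fix a field $\F$ and an integer $n\ge1$. The set $\N^n$ has the coordinate-wise order $\preceq$, least upper bounds $\vee$, and standard basis $e_1,\dots,e_n$. For $G\subseteq\N^n$, we write $\overline G$ for the set of least upper bounds of the nonempty finite subsets of $G$. We call $G$ \emph{closed} if $\overline G=G$. Every set of the form $\overline G$ is closed.

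\subsection{Multigraded modules and Betti tables}
\label{subsec:modules}

Let $S\coloneqq\F[x_1,\dots,x_n]$, with the monomial $x^u$ in grade $u$. By a \emph{module} we mean a finitely generated $n$-graded $S$-module $M=\bigoplus_{u\in\N^n}M^u$. Submodules are graded, homomorphisms preserve grades, and bases of free modules are homogeneous. We say that $M$ is \emph{generated in} $G\subseteq\N^n$ if it is generated by homogeneous elements whose grades belong to $G$. Finitely many of them then suffice.

We regard $\F$ as the module $S/\langle x_1,\dots,x_n\rangle$ and abbreviate $\Tor_i^S(M,\F)$ to $\Tor_i(M)$. The $i$th \emph{Betti table} of $M$ and its \emph{support} are given by
\[
\xi_i(M)(u)\coloneqq\dim_\F\Tor_i(M)^u,\qquad
\supp\xi_i(M)\coloneqq\{u\in\N^n\mid\xi_i(M)(u)\ne0\},
\]
with $\xi_{-1}(M)=0$. We need three textbook facts \cite{Eis95,MS05}.
\begin{itemize}
\item[(T1)] For any free resolution $F_*$ of $M$, minimal or not, $\Tor_i(M)\cong H_i(F_*\otimes_S\F)$.
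\item[(T2)] A short exact sequence of modules $0\to M'\to M\to M''\to0$ induces a long exact sequence of modules
\[
\cdots\to\Tor_i(M')\to\Tor_i(M)\to\Tor_i(M'')\to\Tor_{i-1}(M')\to\cdots.
\]
In particular, if $M$ is free, then $\Tor_i(M')\cong\Tor_{i+1}(M'')$ for $i\ge1$.
\item[(T3)] (Hilbert's Syzygy Theorem.) $\Tor_i(M)=0$ for every module $M$ and every $i>n$.
\end{itemize}

\subsection{Cell complexes, multifiltrations, and persistent homology}
\label{subsec:filtrations}

A \emph{cell complex} is a finite graded set $X=\bigsqcup_{q\in\N}X_q$ together with a chain complex $C_*(X)$ of $\F$-vector spaces in which $C_q(X)$ has basis $X_q$. The elements of $X_q$ are the \emph{$q$-cells}, and a \emph{subcomplex} is a set of cells that spans a chain subcomplex.

An \emph{$n$-filtration} of $X$ assigns to each $u\in\N^n$ a subcomplex $X^u$, increasing with $u$. We take filtrations to be exhaustive, so that every cell lies in some $X^u$, and we put $X^u=\emptyset$ for $u\notin\N^n$. The \emph{entrance grades} of a cell $\sigma$ are the minimal elements of $\{u\mid\sigma\in X^u\}$, and $\G(X_q)$ is the set of all entrance grades of all $q$-cells. The filtration is \emph{one-critical} if each cell has only one entrance grade. We assume this only where we say so.

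The chains of the filtration form the modules
\[
C_q\coloneqq\bigoplus_{u\in\N^n}x^u\otimes C_q(X^u)\ \subseteq\ S\otimes_\F C_q(X).
\]
Thus $C_q$ is a submodule of a free module. It is generated in $\G(X_q)$, namely by the elements $x^v\otimes\sigma$ with $\sigma\in X_q$ and $v$ an entrance grade of $\sigma$. For a one-critical filtration these elements form a basis, so $C_q$ is itself free.

The differential of $C_*(X)$ induces homomorphisms $\partial_q\colon C_q\to C_{q-1}$, and we set $Z_q\coloneqq\ker\partial_q$ and $B_q\coloneqq\im\partial_{q+1}$. The $q$th \emph{persistent homology module} is $V_q\coloneqq Z_q/B_q=\bigoplus_uH_q(X^u)$, and $\xi_i^q\coloneqq\xi_i(V_q)$.

\section{Entrance grades and support of Betti tables via cycles and boundaries}
\label{sec:main}

In this section, we prove the containments \eqref{eq:main} (Section~\ref{subsec:all}), and then we draw from the proof some sharper statements on individual Betti tables (Section~\ref{subsec:refine}).

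\subsection{The bound for all Betti tables}
\label{subsec:all}

We begin with the only computation in the proof.

\begin{lem}\label{lem:kernel}
Let $f\colon M\to N$ be a homomorphism, where $M$ is generated in a closed set $L$ and $N$ is a submodule of a free module. Then $\ker f$ is generated in $L$.
\end{lem}

\begin{proof}
Let $z\in\ker f$ be nonzero of grade $u$. Write $z=\sum_{k=1}^r x^{u-v_k}m_k$, where $r\ge1$ and $m_k\in M$ has grade $v_k\in L$ with $v_k\preceq u$. The grade $w\coloneqq v_1\vee\dots\vee v_r$ belongs to $L$ and satisfies $w\preceq u$, and
\[
z=x^{u-w}z',\qquad\text{where}\quad z'\coloneqq\sum_{k=1}^r x^{w-v_k}m_k\in M^w.
\]
We have $x^{u-w}f(z')=f(z)=0$. Monomials act injectively on $N$, so $z'\in\ker f$. Hence $z$ is a multiple of an element of $\ker f$ whose grade is in $L$.
\end{proof}

Iterating this lemma produces a free resolution.

\begin{lem}\label{lem:res}
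Let $M$ be a submodule of a free module. If $M$ is generated in a closed set $L$, then $\supp\xi_i(M)\subseteq L$ for all $i$.
\end{lem}

\begin{proof}
Choose a surjection $F_0\to M$ from a free module whose basis elements have grades in $L$. Its kernel is a submodule of $F_0$ and, by Lemma~\ref{lem:kernel}, is generated in $L$. The kernel thus satisfies the same hypotheses as $M$. Repeating the step, we obtain a free resolution $F_*$ of $M$ in which all basis elements have grades in $L$. The complex $F_*\otimes_S\F$ is zero in every grade outside $L$, and the claim follows from (T1).
\end{proof}

We can now prove the theorem of Guidolin and Landi, for arbitrary filtrations.

\begin{thm}\label{thm:main}
Let $\{X^u\}_{u\in\N^n}$ be an $n$-filtration of a cell complex $X$, not necessarily one-critical. Then, for all $q\in\N$,
\[
\bigcup_{i=0}^n\supp\xi_i^q\subseteq\overline{\G(X_q)}\cup\overline{\G(X_{q+1})},\qquad
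\supp\xi_0^q\subseteq\overline{\G(X_q)},\qquad
\supp\xi_n^q\subseteq\overline{\G(X_{q+1})}.
\]
\end{thm}

\begin{proof}
The module $Z_q$ is generated in $\overline{\G(X_q)}$, by Lemma~\ref{lem:kernel} applied to $\partial_q$. The module $B_q$ is generated in $\G(X_{q+1})$, being an image of $C_{q+1}$. Both are submodules of the free module $F\coloneqq S\otimes_\F C_q(X)$, so Lemma~\ref{lem:res} gives, for all $i$,
\begin{equation}\label{eq:ZB}
\supp\xi_i(Z_q)\subseteq\overline{\G(X_q)},\qquad
\supp\xi_i(B_q)\subseteq\overline{\G(X_{q+1})}.
\end{equation}
By (T2) applied to $0\to B_q\to Z_q\to V_q\to0$, the sequence $\Tor_i(Z_q)\to\Tor_i(V_q)\to\Tor_{i-1}(B_q)$ is exact. Therefore, at every grade,
\begin{equation}\label{eq:ineq}
\xi_i^q\le\xi_i(Z_q)+\xi_{i-1}(B_q).
\end{equation}
Together with \eqref{eq:ZB}, this proves the first containment. The second follows because $\xi_{-1}(B_q)=0$. The third follows because $\Tor_n(Z_q)\cong\Tor_{n+1}(F/Z_q)=0$, by (T2) and (T3).
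\end{proof}

\begin{rmk}
For filtrations that are not one-critical, \cite[Proposition~7.1]{GL} gives these containments with $\overline{R\cup\G(X_{q+1})}$ in place of $\overline{\G(X_{q+1})}$, where $R$ consists of the least upper bounds of two distinct entrance grades of the same $q$-cell. Theorem~\ref{thm:main} shows that $R$ can be omitted.
\end{rmk}

\subsection{\texorpdfstring{Refinements for $\xi_1^q$ and $\xi_{n-1}^q$}{Refinements for individual Betti tables}}
\label{subsec:refine}

Further information on either summand in \eqref{eq:ineq} improves the bound. Parts (a) and (c) below recover, for one-critical filtrations, the bounds on $\xi_1^q$ in \cite[Corollaries~5.20--5.22]{GL}.

\begin{coro}\label{coro:refine}
In the setting of Theorem~\ref{thm:main}, the following statements hold.
\begin{itemize}
\item[(a)] $\supp\xi_1^q\subseteq\overline{\G(X_q)}\cup\G(X_{q+1})$.
\item[(b)] If the filtration is one-critical and $n\ge2$, then $\supp\xi_{n-1}^q\subseteq\overline{\G(X_{q+1})}$.
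\item[(c)] If the filtration is one-critical, and $n=2$ or $q=0$, then $\supp\xi_1^q\subseteq\G(X_{q+1})$.
\end{itemize}
\end{coro}

\begin{proof}
Since $B_q$ is generated in $\G(X_{q+1})$, the module $\Tor_0(B_q)=B_q\otimes_S\F$ is zero outside this set. With \eqref{eq:ZB} and \eqref{eq:ineq}, this gives (a). For a one-critical filtration, $C_q$ and $C_{q-1}$ are free. If $n\ge2$, then (T2) and (T3) yield
\[
\Tor_{n-1}(Z_q)\cong\Tor_n(B_{q-1})\cong\Tor_{n+1}(C_{q-1}/B_{q-1})=0,
\]
which gives (b). For (c) it suffices to know that $\Tor_1(Z_q)=0$. We have just shown this for $n=2$, and it holds for $q=0$ because $Z_0=C_0$ is free.
\end{proof}

The containment in (b) does not extend to any smaller index.

\begin{ex}
Let $X$ have two vertices entering at grade $0$, joined by $n\ge2$ edges entering at $e_1,\dots,e_n$, respectively. There are no $2$-cells, so $\G(X_2)=\emptyset$ and $V_1=Z_1$. This module is the kernel of $(x_1,\dots,x_n)\colon\bigoplus_jS(-e_j)\to S$, the first map in the Koszul resolution of $\F$, which is minimal and has length $n$ \cite[Proposition~1.28]{MS05}. Hence $\xi_i^1=\xi_{i+2}(\F)\ne0$ for all $0\le i\le n-2$.
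\end{ex}

Inequality \eqref{eq:ineq} also accounts for the two hypotheses of the criterion in \cite[Theorem~5.14]{GL}: each makes one summand vanish. To state it, we identify the graded pieces $Z_q^v$ and $B_q^v$ with the cycles and boundaries of $X^v$, viewed as subspaces of $C_q(X)$.

\begin{prop}\label{prop:criterion}
Let $u\in\N^n$. Suppose that $B_q^u=\sum_{j=1}^nB_q^{u-e_j}$ and that, for some numbering of the parameters,
\[
Z_q^{u-e_\ell}\cap\sum_{j<\ell}Z_q^{u-e_j}=\sum_{j<\ell}Z_q^{u-e_j-e_\ell}\qquad\text{for }\ell=1,\dots,n.
\]
Then $\xi_1^q(u)=0$.
\end{prop}

\begin{proof}
The first hypothesis says that $\xi_0(B_q)(u)=0$, so by \eqref{eq:ineq} it is enough to show that $\Tor_1(Z_q)^u=0$. We compute this space with the Koszul resolution of $\F$. It consists of the tuples $(z_1,\dots,z_n)$ with $z_j\in Z_q^{u-e_j}$ and $\sum_jz_j=0$, modulo the span of the tuples $t_{j\ell}(y)$ for $j<\ell$ and $y\in Z_q^{u-e_j-e_\ell}$. Here $t_{j\ell}(y)$ has $y$ in position $j$, $-y$ in position $\ell$, and zero elsewhere.

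Let $z_\ell$ be the last nonzero entry of a nonzero tuple with sum zero. Since $z_\ell=-\sum_{j<\ell}z_j$, the second hypothesis gives $z_\ell=\sum_{j<\ell}y_j$ with $y_j\in Z_q^{u-e_j-e_\ell}$. Adding $\sum_{j<\ell}t_{j\ell}(y_j)$ produces an equivalent tuple that vanishes from position $\ell$ on. By induction on $\ell$, every tuple is equivalent to zero.
\end{proof}

\section{Homological critical grades and support of Betti tables for any number of parameters}
\label{sec:critical}

In this section, the filtration is one-critical, and we replace $\G(X_q)$ by its subset of \emph{homological critical grades} \cite{GL23,GL},
\[
\Crit_q(X)\coloneqq\Big\{u\in\N^n\ \Big|\ H_q\Big(X^u,\bigcup_{j=1}^nX^{u-e_j}\Big)\ne0\Big\}.
\]
The relative chain complex of this pair is $C_*(X^u)/\sum_jC_*(X^{u-e_j})=(C_*\otimes_S\F)^u$. Thus $\Crit_q(X)$ is the set of grades in which $H_q(C_*\otimes_S\F)$ is nonzero.

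The next lemma is the usual passage to a minimal complex of free modules. It iterates the reduction of \cite{KMS98}, and in multiparameter persistence it is due to Fugacci and Kerber \cite{FK19}, who present it for $n=2$ and note that it generalizes. We include a proof.

\begin{lem}\label{lem:minimal}
There is a cell complex $Y$ with a one-critical $n$-filtration such that, for all $q$, its $q$th persistent homology module is isomorphic to $V_q$ and $\G(Y_q)=\Crit_q(X)$.
\end{lem}

\begin{proof}
Choose bases of the free modules $C_q$. Suppose that the boundary of a basis element $b$ has nonzero coefficient on a basis element $a$ of the same grade $v$. This coefficient is a scalar, so $\partial b$ can replace $a$ in the basis. Then $b$ and $\partial b$ span a subcomplex $T_*\cong(S(-v)\xrightarrow{\id}S(-v))$, and $C_*/T_*$ is a complex of free modules of smaller total rank. The sequence $0\to T_*\to C_*\to C_*/T_*\to0$ splits in each degree, and both $T_*$ and $T_*\otimes_S\F$ have zero homology. Passing to the quotient therefore changes neither $H_*(C_*)$ nor $H_*(C_*\otimes_S\F)$.

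After finitely many such steps we reach a complex $C'_*$ with no such pair $a,b$. The differential of $C'_*\otimes_S\F$ is then zero, so $C'_q\otimes_S\F\cong H_q(C_*\otimes_S\F)$. Hence the grades of the basis elements of $C'_q$ form the set $\Crit_q(X)$. Let $Y_q$ be this basis, define the differential of $C_*(Y)$ by setting $x_1=\dots=x_n=1$ in that of $C'_*$, and let $Y^u$ consist of the basis elements of grade $\preceq u$. This is a one-critical filtration whose complex of chain modules is isomorphic to $C'_*$.
\end{proof}

\begin{thm}\label{thm:critical}
Let $\{X^u\}_{u\in\N^n}$ be a one-critical $n$-filtration of a cell complex $X$. Then, for all $q\in\N$,
\[
\bigcup_{i=0}^n\supp\xi_i^q\subseteq\overline{\Crit_q(X)}\cup\overline{\Crit_{q+1}(X)},\qquad
\supp\xi_0^q\subseteq\overline{\Crit_q(X)},\qquad
\supp\xi_n^q\subseteq\overline{\Crit_{q+1}(X)}.
\]
Corollary~\ref{coro:refine} also holds with $\Crit_q(X)$ and $\Crit_{q+1}(X)$ in place of $\G(X_q)$ and $\G(X_{q+1})$.
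\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:main} and Corollary~\ref{coro:refine} to the filtered complex $Y$ of Lemma~\ref{lem:minimal}.
\end{proof}

For $n=2$, this gives $\supp\xi_0^q\subseteq\overline{\Crit_q(X)}$, $\supp\xi_1^q\subseteq\Crit_{q+1}(X)$ and $\supp\xi_2^q\subseteq\overline{\Crit_{q+1}(X)}$, which implies \cite[Proposition~6.5]{GL}.

\end{document}
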